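\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\kc}{\textsc{Euclidean $k$-Center}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Euclidean $k$-Center Is Hard to Approximate\\ Beyond the Feder--Greene Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \kc, we have to cover a set of points in $\R^d$ by $k$ balls of the smallest possible common radius, and the centers may be placed anywhere. A greedy algorithm approximates the radius within a factor of $2$. In 1988, Feder and Greene showed that every factor below $(1+\sqrt7)/2\approx1.8229$ is NP-hard to achieve. To our knowledge, no larger bound has been proved since, in any dimension.

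We prove that $(1+\sqrt7)/2$ is not the approximation threshold of the problem: for every $d\ge3$, it is NP-hard to achieve the factor $1.8289$. The numerical gain is small, but it requires a different kind of reduction. From radius $(1+\sqrt7)/2$ onward, every three-way junction of the usual kind allows some ball to cover a point that it was not meant to cover. We let two junctions compete for one such ball, and amplify the weak constraint that remains using the hardness of \textsc{Independent Set}.
\end{abstract}

\section{Introduction}

In the \emph{$k$-center problem}, we are given a finite set of points and an integer $k$, and we look for $k$ centers that minimize the largest distance from a point to its nearest center. This is one of the basic models of clustering and facility location. In general metric spaces its approximability is understood. The algorithms of Gonzalez~\cite{Gon} and of Hochbaum and Shmoys~\cite{HS} achieve the factor $2$, and any smaller constant is NP-hard to achieve~\cite{HN}. Feder and Greene~\cite{FG} showed that $2$ remains optimal in the plane under the $\ell_1$ and $\ell_\infty$ norms.

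For the Euclidean norm they obtained the smaller bound $(1+\sqrt7)/2=1.8228\ldots$; see also the survey of Bern and Eppstein~\cite{BE}. In 2026, Blank et al.~\cite{Blank} still quote this bound, and describe the gap between it and $2$ as a major open problem. As we explain in Section~\ref{sec:barrier}, there is a geometric obstacle at exactly this value in every dimension. This leads to the following question.

\begin{tcolorbox}[colback=gray!5,colframe=gray!75!black]
Is $(1+\sqrt7)/2$ the approximation threshold of \kc?
\end{tcolorbox}

We show that, unless $\mathrm{P}=\mathrm{NP}$, the answer is no in every dimension $d\ge3$. We do not determine the threshold, and our proof does not apply in the plane.

\subsection{Hardness of Covering by Balls}

The planar problem was shown to be NP-hard in the early 1980s~\cite{FPT,MS}. These reductions, as well as that of Feder and Greene, transmit information along \emph{wires}. A wire is a chain of points that can be covered economically in two ways, by pairing up consecutive points with one parity or the other. Wires meet at \emph{junctions}, where one ball can cover the ends of several of them. We take both devices from this line of work. Our contribution is a way to use a junction at radii for which it no longer enforces its intended constraint.

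\paragraph{Related variants and recent work.}
The bound $1.93$ that is sometimes quoted for Euclidean $k$-center is due to Mentzer~\cite{Men}; see the exposition by Chen~\cite{Chen}. It concerns the \emph{discrete} version, where the centers must be input points. The optima of the two versions can differ by a factor of up to $2$, so this bound does not transfer to unrestricted centers. If the centers must come from a separate given set, we obtain Euclidean $k$-supplier, whose threshold lies between $\sqrt7$~\cite{FG} and $1+\sqrt3$~\cite{NSS}. For unrestricted centers in fixed dimension, Agarwal and Procopiuc~\cite{AP} gave an approximation scheme whose running time is superpolynomial in $k$. Blank et al.~\cite{Blank} proved that this running time is nearly optimal under the Exponential Time Hypothesis.

\subsection{Problem Definition}

We write $B(a,r)$ for the closed Euclidean ball with center $a$ and radius $r$.

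\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\kc
\begin{description}
\item[Input:] A finite set $P\subset\R^d$ and an integer $k\ge1$.
\item[Task:] Find $a_1,\dots,a_k\in\R^d$ and the smallest $r$ such that $P\subseteq\bigcup_{i=1}^kB(a_i,r)$.
\end{description}
\end{tcolorbox}

\noindent We denote the optimal radius by $\opt(P,k)$.

\section{Overview of the Technical Results}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, it is NP-hard to approximate \kc{} in $\R^d$ within a factor of $1.8289$. This holds even for points with polynomially bounded integer coordinates.
\end{theorem}

\subsection{The Obstacle at $(1+\sqrt7)/2$}\label{sec:barrier}

Scale a reduction so that its intended solutions have radius $1$. A junction representing a vertex of degree three in a \textsc{Vertex Cover} instance has three points $q_1,q_2,q_3$ in a common unit ball. Each $q_i$ can also be covered by the last ball $B(a_i,1)$ of the $i$-th wire. The junction should need a ball of its own unless \emph{all three} wires cover their points. This cannot be enforced at radius $(1+\sqrt7)/2$.

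\begin{observation}\label{obs:barrier}
Let $q_1,q_2,q_3$ lie in a unit ball of $\R^d$, and let $\|a_i-q_i\|\le1$ for each $i$. Then, for some $i\ne j$, the set $B(a_i,1)\cup\{q_j\}$ lies in a ball of radius $(1+\sqrt7)/2$.
\end{observation}

\begin{proof}
Put the origin at the centroid of the $q_i$. Then $\sum_i\|q_i\|^2\le3$, and so $\sum_i\|q_i\|\le3$. With $u_i=a_i-q_i$, summing over the six ordered pairs gives
\[
\sum_{i\ne j}\|a_i-q_j\|^2=2\sum_i\|u_i\|^2+6\sum_i\ip{u_i}{q_i}+6\sum_i\|q_i\|^2\le42 .
\]
Hence $\|a_i-q_j\|\le\sqrt7$ for some $i\ne j$, which gives the required ball.
\end{proof}

We do not use this observation in the proof of Theorem~\ref{thm:main}, but it shows where there is room. The inequality bounds only the \emph{average} of six squared distances. Five of them can exceed $7$, and then just one ball can cover just one unintended point.

\subsection{Weak Constraints and Their Amplification}

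We put two such asymmetric junctions next to each other on a wire, so that the exceptional ball is the same for both. We call this gadget a \emph{tap}. It has two side points. In one state of the wire they are covered for free. In the other, \emph{active}, state, a solution of radius $1$ needs outside help for both side points. A solution of radius $1.8289$ can dispense with help for one of them, but not for both.

Help comes from \emph{dispensers}, each of which can serve only one side point at either radius. We connect three taps to two dispensers. At radius $1$, any one of the three taps may be active. At radius $1.8289$, they cannot all be active.

Given a graph, we represent each vertex by a chain of taps, which saves one ball if it is active. We impose the constraint above on every triangle. An independent set then yields a cover of radius $1$, whereas a cover of radius $1.8289$ yields only a triangle-free induced subgraph. This suffices, because a triangle-free graph on $t$ vertices has an independent set of size about $\sqrt t$, and \textsc{Independent Set} is hard even with a larger loss. The use of Ramsey-type bounds to pass between independent sets and hereditary properties is well known; see~\cite{LY} for the hardness of the corresponding induced subgraph problems.

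\section{Outline}

Section~\ref{sec:prelim} fixes notation and states the one external result that we need. Section~\ref{sec:gadgets} constructs the gadgets and connects them in $\R^3$. Section~\ref{sec:lower} gives the reduction and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, and $\alpha(G)$ is the maximum size of an independent set of $G$. We use the gap form of H{\aa}stad's theorem, as derandomized by Zuckerman.

\begin{proposition}[\cite{Has,Zuc}]\label{prop:is}
For every fixed $0<\varepsilon<1/2$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha(G)\ge n^{1-\varepsilon}$ from those with $\alpha(G)\le n^{\varepsilon}$.
\end{proposition}

\begin{observation}\label{obs:ramsey}
If $U\subseteq V(G)$ contains no triangle, then $|U|\le\alpha(G)(\alpha(G)+1)$.
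\end{observation}

\begin{proof}
Neighborhoods in $G[U]$ are independent, so $G[U]$ has maximum degree at most $\alpha(G)$. Greedy coloring partitions $U$ into at most $\alpha(G)+1$ independent sets.
\end{proof}

\paragraph{Geometric definitions.}
Throughout the paper,
\[
\rho=1.82893,\qquad 2\rho=3.65786,\qquad (2\rho)^2<13.37994 .
\]
Two points are \emph{far} if their distance exceeds $2\rho$, and \emph{near} otherwise. A ball of radius $\rho$ cannot contain two far points. Two sets are far if every point of one is far from every point of the other. A set \emph{fits} if it lies in a unit ball. In the plane, $e(\theta)=(\cos\theta,\sin\theta)$, and $u^\perp$ is the vector $u$ rotated by $90^\circ$.

\paragraph{Constants.}
We use the following numbers, rounded to seven decimal places:
\[
\begin{gathered}
c=\cos19^\circ\approx0.9455186,\qquad s=\sin19^\circ\approx0.3255682,\qquad \lambda=2\cos6^\circ\approx1.9890438,\\
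\cos58^\circ\approx0.5299193,\qquad \sin58^\circ\approx0.8480481 .
\end{gathered}
\]
Only inequality~\eqref{eq:tight} below needs high precision.

\section{Gadgets and Wires}\label{sec:gadgets}

A \emph{gadget} is a finite planar point set with some designated pairs of points, to which wires can be attached.

\begin{definition}[Port]
The \emph{port} with \emph{pivot} $a\in\R^2$ and unit \emph{direction} $u$ is the pair of points $a+cu\pm su^\perp$. Its \emph{socket} is the point $a+(2c+1)u$, and its \emph{ray} starts at the socket and has direction $u$.
\end{definition}

Pivots and sockets are not points of the gadget. Since $c^2+s^2=1$, we have the following.

\begin{observation}\label{obs:port}
A port lies in $B(a,1)$. The port together with its socket lies in $B(a+2cu,1)$.
\end{observation}

\begin{definition}[Clean gadget]
A gadget is \emph{clean} if the rays of its ports have pairwise distance greater than $3.8$, and the following holds for every port: if $r$ is its socket and $u$ its direction, then $\ip{r-w}{u}>3.8$ for every point $w$ of the gadget outside this port.
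\end{definition}

\subsection{The Dispenser}

The \emph{dispenser} consists of the point $z=(0,0)$ and three ports $W_1,W_2,W_3$. Both the pivot and the direction of $W_i$ are $e(i\cdot120^\circ)$.

\begin{lemma}\label{lem:dispenser}
The dispenser is clean, and each set $\{z\}\cup W_i$ fits. No ball of radius $\rho$ contains two of its ports.
\end{lemma}

\begin{proof}
The set $\{z\}\cup W_i$ lies in the unit ball around the pivot. The points of $W_i$ have norm $2\cos9.5^\circ$ and make angles $\pm9.5^\circ$ with the direction of $W_i$. Thus, the union of two ports contains two points at angle $139^\circ$, whose distance is $4\cos9.5^\circ\sin69.5^\circ>3.69>2\rho$.

Let $u$ be the direction of $W_i$. Every point of its ray has inner product at least $2+2c>3.8$ with $u$. The point $z$, the other ports and the other rays have nonpositive inner product with $u$. Hence the dispenser is clean.
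\end{proof}

\subsection{The Tap}

Let $o=(1,0)+e(32^\circ)$ be an auxiliary point, and define
\[
p=o+e(212^\circ)=(1,0),\qquad x=o+e(96^\circ),\qquad y=o+e(-32^\circ).
\]
Let $X$ be the port with direction $u_X=e(90^\circ)$ and pivot $o+\lambda u_X$. Let $Y$ be the port with direction $u_Y=e(-26^\circ)$ and pivot $o+\lambda u_Y$. A bar denotes reflection in the origin, so $\bar p=-p$, and $\bar X$ is a port with direction $-u_X$. The \emph{tap} consists of the fourteen points
\[
\{p,x,y\}\cup X\cup Y\cup\{\bar p,\bar x,\bar y\}\cup\bar X\cup\bar Y
\]
and has the four ports $X,Y,\bar X,\bar Y$; see Figure~\ref{fig:tap}. We write $X=\{X^p,X^y\}$ and $Y=\{Y^p,Y^x\}$ as in the following table, where coordinates are rounded to three decimal places. Each of these four points will be far from the point in its superscript.

\begin{center}
\begin{tabular}{ll|ll|ll}
$p$&$(1,0)$&$X^p$&$(2.174,3.464)$&$Y^p$&$(4.628,-0.464)$\\
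$x$&$(1.744,1.524)$&$X^y$&$(1.522,3.464)$&$Y^x$&$(4.343,-1.049)$\\
$y$&$(2.696,0)$&socket of $X$&$(1.848,5.410)$&socket of $Y$&$(6.234,-1.609)$
\end{tabular}
\end{center}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \g in {1,-1}{
 \begin{scope}[scale=\g]
  \draw[dashed] (1.848,0.530) circle (1);
  \draw[gray] (1.848,2.519) circle (1);
  \draw[gray] (3.636,-0.342) circle (1);
  \foreach \a/\b in {1/0,1.744/1.524,2.696/0,2.174/3.464,1.522/3.464,4.628/-0.464,4.343/-1.049}
    {\fill (\a,\b) circle (2.2pt);}
 \end{scope}}
\draw[gray] (0,0) circle (1);
\node at (0.65,-0.1){$p$};\node at (-0.65,0.1){$\bar p$};
\node at (1.75,1.85){$x$};\node at (-1.75,-1.85){$\bar x$};
\node at (3.05,-0.15){$y$};\node at (-3.05,0.15){$\bar y$};
\node at (1.85,3.9){$X$};\node at (-1.85,-3.9){$\bar X$};
\node at (4.95,-0.95){$Y$};\node at (-4.95,0.95){$\bar Y$};
\end{tikzpicture}
\caption{The tap. Solid unit circles show its active state. In the inactive state, the dashed circles are used and the ports are covered together with their wires.}
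\label{fig:tap}
\end{figure}

\begin{lemma}\label{lem:tap}
The tap is clean. Moreover, the following statements and their reflections hold.
\begin{enumerate}
\item[(a)] The sets $\{p,x,y\}$, $\{p,\bar p\}$, $\{x\}\cup X$ and $\{y\}\cup Y$ fit.
\item[(b)] Each of the pairs $(X^p,p)$, $(X^y,y)$, $(Y^p,p)$, $(Y^x,x)$ is far.
\item[(c)] The sets $X$ and $Y$ are far.
\item[(d)] The point $\bar p$ is far from $\{y\}\cup X\cup Y$.
\item[(e)] The set $\{x,y\}\cup X\cup Y$ is far from its reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two sets lie in the unit balls around $o$ and the origin. The unit vector $x-o$ makes an angle of $6^\circ$ with $u_X$. Therefore, the squared distance from $x$ to the pivot of $X$ is $\lambda^2+1-2\lambda\cos6^\circ=1$. The same computation applies to $y$ and $Y$.

(b) The vectors $p-o$ and $y-o$ make angles $\pm122^\circ$ with $u_X$. In the frame with origin $o$ and axes $u_X,u_X^\perp$, the points $p,y$ are thus $(-\cos58^\circ,\pm\sin58^\circ)$, and the points of $X$ are $(\lambda+c,\pm s)$. Likewise, $x-o$ and $p-o$ make angles $\pm122^\circ$ with $u_Y$. In each of the four pairs, the two points lie on opposite sides of the first axis. Their squared distance is
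\begin{equation}\label{eq:tight}
(\lambda+c+\cos58^\circ)^2+(s+\sin58^\circ)^2>3.46448^2+1.17361^2>13.37998>(2\rho)^2 .
\end{equation}

(c) The second coordinates differ by more than $3.9$.

(d) For $y$ and $Y$, the first coordinates differ from that of $\bar p$ by more than $3.69$. For $X$, the squared distance is more than $2.5^2+3.4^2>16$.

(e) Every point of this set has inner product greater than $2$ with $e(30^\circ)$.

It remains to show that the tap is clean. The socket of $X$ has inner product greater than $5.4$ with $u_X$, while every tap point outside $X$ has inner product less than $1.53$. For $Y$ and $u_Y\approx(0.899,-0.438)$, the corresponding bounds are $6.3$ and $2.43$. The ports $\bar X,\bar Y$ are symmetric. Finally, the rays of $Y$ and $\bar Y$ have first coordinates above $6.2$ and below $-6.2$, respectively. The rays of $X$ and $\bar X$ have first coordinates in $[-1.9,1.9]$, and second coordinates above $5.4$ and below $-5.4$, respectively. So any two rays are at distance greater than $3.8$.
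\end{proof}

\subsection{Connecting Gadgets in Three Dimensions}

\begin{lemma}\label{lem:embed}
Suppose that we are given a list of taps and dispensers, and a collection of disjoint pairs of their ports, where each pair involves two different gadgets. We can place congruent copies of the gadgets in $\R^3$ and construct a sequence of points, called a \emph{wire}, for each pair, so that the following hold.
\begin{enumerate}
\item[(i)] Each wire has an even number of points, at least four. Its ends are the sockets of its two ports, and consecutive points are at distance at most $2$.
\item[(ii)] Two distinct points are near only if they belong to the same gadget, or they are consecutive on a wire, or one is an end of a wire and the other belongs to the port at that end.
\end{enumerate}
The number of points and their coordinates are polynomially bounded, and the coordinates can be computed to any fixed precision in polynomial time.
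\end{lemma}

\begin{proof}
Let $L=10^5$. Rotate each gadget by $10^\circ$, and put the $i$-th gadget in the plane $\R^2\times\{0\}$ with its origin at $(10Li,0,0)$. After the rotation, the port directions of a tap have angles $100^\circ,164^\circ,280^\circ,344^\circ$, and those of a dispenser have angles $10^\circ,130^\circ,250^\circ$. Within a gadget, any two directions form an angle of at least $64^\circ$, and their first coordinates differ by more than $0.3$. All points and sockets of a gadget are within distance $7$ of its origin.

The \emph{foot} of a port with socket $r$ and direction $u$ is $r+Lu$. By the preceding paragraph, the first coordinates of any two feet differ by at least $L/4$. Also, each foot is at distance at least $L\sin64^\circ-14>L/4$ from the other rays of its gadget.

For the $j$-th pair, $j\ge1$, let $r,r'$ be the sockets and $f=(f_1,f_2,0)$, $f'=(f'_1,f'_2,0)$ the feet. Take the polygonal route with vertices
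\[
r,\quad f,\quad(f_1,f_2,jL),\quad(f_1,3L,jL),\quad(f'_1,3L,jL),\quad(f'_1,f'_2,jL),\quad f',\quad r'.
\]
All its turns are right angles, and all its segments have length at least $L/4$. Different routes use different heights, different feet have well separated first coordinates, and all feet have second coordinate less than $2L$. Consequently, any two segments without a common endpoint, on the same route or on different routes, are at distance at least $L/4$, unless they lie on two rays of one gadget. In the latter case their distance exceeds $3.8$. Furthermore, a segment is at distance at least $L/4$ from a gadget unless it lies on a ray of that gadget.

Cut off each corner by joining the two points at distance $1000$ from it along the route. Now all interior angles are $135^\circ$, and all segments have length at least $1000$. Segments without a common endpoint are still at distance greater than $3.8$. A segment is still far from each gadget, unless it lies on one of its rays.

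Divide each segment of length $\ell$ into $h$ equal steps, where $h$ is an integer in $[\ell/2,\ell/1.99]$. This interval has length greater than $2.5$, so we can find two consecutive admissible values of $h$ from an approximation of $\ell$. Choose the values so that each route has an odd number of steps. Its wire consists of the endpoints of these steps. Every step has length in $[1.99,2]$, and (i) follows.

For (ii), consider two wire points that are not consecutive on a wire. If they lie on one segment, their distance is at least $3.98$. If they lie on opposite sides of a corner, on the two segments meeting there, it is at least $1.99\sqrt{2+\sqrt2}>3.67$. Otherwise it exceeds $3.8$. Finally, consider a wire point on the ray of a port with socket $r$ and direction $u$. As the gadget is clean, this point is far from all gadget points outside the port. For a point $w$ of the port, $\ip{r-w}{u}=1+c>1.9$. So every wire point on the ray other than $r$ is at distance greater than $1.9+1.99$ from $w$.

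The bounds on the size and the running time are immediate from the construction.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{Construction of the Instance}

Let $G$ be an $n$-vertex graph in which every vertex belongs to a triangle, and let $1\le t\le n$ be an integer. We use the following gadgets and wires.

\begin{itemize}
\item For each triangle $\tau$, create two dispensers, and a tap $S_{v,\tau}$ for each of the three vertices $v\in\tau$. Join the ports $X$ of these taps to the three ports of the first dispenser, one to each. Join their ports $\bar X$ to the three ports of the second dispenser in the same way.
\item For each vertex $v$, list its taps in any order as $S_1,\dots,S_m$. For $1\le i<m$, join the port $\bar Y$ of $S_{i+1}$ to the port $Y$ of $S_i$. The port $\bar Y$ of $S_1$ and the port $Y$ of $S_m$ get no wire.
\end{itemize}

Let $P$ be the set of all gadget and wire points given by Lemma~\ref{lem:embed}. Let $P_v$ consist of the taps of $v$ and the wires between them. Let $P_\tau$ consist of the two dispensers of $\tau$ and their six wires. These sets partition $P$.

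\paragraph{Anchors.}
We designate certain points and ports as \emph{anchors}. Each anchor has a \emph{key}, which is one of its points. An anchor that is a single point is its own key.

\begin{itemize}
\item The anchor of a dispenser is $z$.
\item The anchors of a tap are the points $y$ and $\bar p$, the port $X$ with key $X^y$, the port $\bar X$ with key $\bar X^p$, and the port $\bar Y$ with key $\bar Y^p$. Here $\bar X^p$ is the reflection of $X^p$, and so on.
\item Every wire joins a port that is an anchor ($X$, $\bar X$ or $\bar Y$) to one that is not ($Y$ or $W_i$). We call the former its \emph{tail} and the latter its \emph{head}. Number its points $w_1,\dots,w_{2h}$ from the tail to the head. Its anchors are $w_2,w_4,\dots,w_{2h}$.
\end{itemize}

Let $N$ be the number of anchors, and set $k=N+n-t$.

\begin{observation}\label{obs:keys}
The keys are pairwise far.
\end{observation}

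\begin{proof}
The anchors of a wire are not consecutive, $w_1$ is not an anchor, and a head contains no key. By Lemma~\ref{lem:embed}(ii), it remains to consider the five keys of a tap, for which we use Lemma~\ref{lem:tap}. The keys $y$ and $X^y$ are far by (b). The keys $\bar p,\bar X^p,\bar Y^p$ are pairwise far by (b) and (c). The two groups are far from each other by (d) and (e).
\end{proof}

\subsection{From an Independent Set to a Cover}

\begin{lemma}\label{lem:complete}
If $\alpha(G)\ge t$, then $\opt(P,k)\le1$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set of size $t$. We use one unit ball for each anchor, and one more for each vertex outside $I$, which gives $k$ balls.

A wire with tail $A$ and head $H$ can be covered in two ways. Its \emph{short} cover consists of
\[
\{w_1,w_2\},\ \dots,\ \{w_{2h-1},w_{2h}\},
\]
and uses the balls of the anchors of the wire. Its \emph{long} cover consists of
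\[
A\cup\{w_1\},\ \{w_2,w_3\},\ \dots,\ \{w_{2h-2},w_{2h-1}\},\ \{w_{2h}\}\cup H,
\]
and also uses the ball of $A$. All these sets fit, by Lemma~\ref{lem:embed}(i) and Observation~\ref{obs:port}. The sets used inside taps below fit by Lemma~\ref{lem:tap}(a).

For $v\in I$, use the short cover on every wire whose tail is in a tap of $v$. Cover each tap of $v$ by the five sets
\[
\{y\}\cup Y,\quad\{p,\bar p\},\quad\{x\}\cup X,\quad\{\bar x\}\cup\bar X,\quad\{\bar y\}\cup\bar Y,
\]
using the balls of its five anchors.

For $v\notin I$, use the long cover on every wire whose tail is in a tap of $v$. In each tap of $v$, cover $\{p,x,y\}$ and $\{\bar p,\bar x,\bar y\}$ by the balls of $y$ and $\bar p$. Only the two ports without wires remain. Cover the port $\bar Y$ of the first tap by its own ball, and the port $Y$ of the last tap by the additional ball of $v$.

Each triangle contains at most one vertex of $I$. Hence at most one of the three wires of a dispenser has the short cover, and at most one of its ports is still uncovered. By Lemma~\ref{lem:dispenser}, the ball of $z$ can cover $z$ together with this port.
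\end{proof}

\subsection{From a Cover to a Triangle-Free Set}

\begin{lemma}\label{lem:sound}
If $\opt(P,k)\le\rho$, then some set of at least $t$ vertices of $G$ contains no triangle.
\end{lemma}

Fix a cover of $P$ by at most $k$ balls of radius $\rho$. For each anchor $A$, choose a ball $B_A$ of the cover that contains its key. By Observation~\ref{obs:keys}, these $N$ balls are distinct. The other balls are called \emph{spare}, and there are at most $n-t$ of them.

We say that an anchor is a \emph{candidate} for a point if its key is near that point. A point of $P$ that lies in no spare ball must lie in $B_A$ for one of its candidates $A$. We first describe what this forces along a wire and inside a tap.

\begin{claim}\label{cl:wire}
Let $w_1,\dots,w_{2h}$ be a wire with tail $A$ and head $H$. If no spare ball meets the wire and $w_1\notin B_A$, then $B_{w_{2h}}$ is disjoint from $H$.
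\end{claim}

\begin{proof}
The only candidates for $w_1$ are $A$ and $w_2$, so $w_1\in B_{w_2}$. Suppose that $w_{2i-1}\in B_{w_{2i}}$ for some $i<h$. Since $w_{2i+1}$ is far from $w_{2i-1}$, it is not in this ball. Its only other candidate is $w_{2i+2}$, so $w_{2i+1}\in B_{w_{2i+2}}$. By induction, $B_{w_{2h}}$ contains $w_{2h-1}$, which is far from $H$ by Lemma~\ref{lem:embed}(ii).
\end{proof}

By Lemma~\ref{lem:embed}(ii) and Lemma~\ref{lem:tap}(c)--(e), the candidates for the points of a tap that are not keys are among those in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
Points&Possible candidates\\\hline
$Y^p,\ Y^x$&$y$, and the socket of $Y$ if $Y$ has a wire\\
$X^p$&$y,\ X$\\
$p,\ x$&$y,\ X,\ \bar p$\\
$\bar X^y$&$\bar p,\ \bar X$\\
$\bar Y^x$&$\bar p,\ \bar Y$\\
$\bar x,\ \bar y$&$\bar p,\ \bar X,\ \bar Y$\\\hline
\end{tabular}
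\end{center}

\begin{claim}\label{cl:tap}
Suppose that no spare ball meets a tap, and that $Y\subseteq B_y$. Then $\bar y\in B_{\bar Y}$. Moreover, $x\in B_X$ or $\bar x\in B_{\bar X}$.
\end{claim}

\begin{proof}
The letters below refer to Lemma~\ref{lem:tap}. Since $B_y$ contains $Y$, it contains neither $p$ nor $x$, by (b), and it does not contain $X^p$, by (c). Thus $X^p\in B_X$. By (b), $p\notin B_X$, and the only remaining possibility is $p\in B_{\bar p}$.

By the reflection of (d), $B_{\bar p}$ is then disjoint from $\{\bar y\}\cup\bar X\cup\bar Y$. Hence $\bar X^y\in B_{\bar X}$ and $\bar Y^x\in B_{\bar Y}$. By the reflection of (b), it follows that $\bar y\notin B_{\bar X}$ and $\bar x\notin B_{\bar Y}$. In particular, $\bar y\in B_{\bar Y}$.

We have also shown that $x\in B_X\cup B_{\bar p}$ and $\bar x\in B_{\bar X}\cup B_{\bar p}$. By (e), $B_{\bar p}$ cannot contain both $x$ and $\bar x$.
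\end{proof}

\begin{claim}\label{cl:chain}
If no spare ball meets $P_v$, then every tap of $v$ satisfies $x\in B_X$ or $\bar x\in B_{\bar X}$.
\end{claim}

\begin{proof}
Let $S_1,\dots,S_m$ be the taps of $v$. By Claim~\ref{cl:tap}, it suffices to show that $Y\subseteq B_y$ in each of them. This holds in $S_m$, where $Y$ has no wire and $y$ is the only candidate for its points.

Suppose that it holds in $S_{i+1}$. By Claim~\ref{cl:tap}, the ball $B_{\bar Y}$ of this tap contains $\bar y$, which is far from the socket of $\bar Y$ by Lemma~\ref{lem:embed}(ii). So Claim~\ref{cl:wire} applies to the wire with tail $\bar Y$, and the ball of its last point is disjoint from the port $Y$ of $S_i$. By the table, $Y\subseteq B_y$ in $S_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
By Lemma~\ref{lem:embed}(ii), any two parts of our partition of $P$ are far, except for $P_v$ and $P_\tau$ with $v\in\tau$. In particular, a ball meets at most one set $P_v$ and at most one set $P_\tau$.

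We let each spare ball \emph{mark} at most one vertex. If it meets some $P_v$, it marks $v$. If it meets no $P_v$ but meets some $P_\tau$, it marks an arbitrary vertex of $\tau$. In both cases, a spare ball that meets $P_\tau$ marks a vertex of $\tau$. The set $U$ of unmarked vertices has size at least $n-(n-t)=t$.

Suppose that $U$ contains a triangle $\tau$. Then no spare ball meets $P_\tau$, or $P_v$ for any $v\in\tau$. Fix $v\in\tau$. By Claim~\ref{cl:chain}, the tap $S_{v,\tau}$ satisfies $x\in B_X$ or $\bar x\in B_{\bar X}$. The points $x$ and $\bar x$ are far from all wire points. Therefore, Claim~\ref{cl:wire} applies to at least one of the two wires from this tap to the dispensers. Let $H_v$ be the head of such a wire. The only candidates for its points are the last point of the wire and the center $z$ of its dispenser, so $H_v\subseteq B_z$.

The three ports $H_v$, $v\in\tau$, are distinct, and $\tau$ has only two dispensers. Hence one ball contains two ports of the same dispenser, contrary to Lemma~\ref{lem:dispenser}.
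\end{proof}

\subsection{Conclusion of the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:is} with $\varepsilon=1/4$. Let $G_0$ be the given graph. We may assume that it has $n_0>16$ vertices. Obtain $G$ by adding two vertices adjacent to each other and to all of $G_0$. Then $\alpha(G)=\alpha(G_0)$, and every vertex of $G$ is in a triangle. Construct $(P,k)$ from $G$ and $t=\lceil n_0^{3/4}\rceil$.

If $\alpha(G_0)\ge n_0^{3/4}$, then $\opt(P,k)\le1$ by Lemma~\ref{lem:complete}. If $\alpha(G_0)\le n_0^{1/4}$, then by Observation~\ref{obs:ramsey} every triangle-free vertex set of $G$ has size at most $2n_0^{1/2}<t$. In this case $\opt(P,k)>\rho$ by Lemma~\ref{lem:sound}.

By Lemma~\ref{lem:embed}, in polynomial time we can replace each point of $P$ by a point of the grid $10^{-7}\mathbb{Z}^3$ at distance at most $10^{-6}$. This changes the optimal radius by at most $10^{-6}$. The two cases are then separated by a factor of at least
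\[
\frac{1.82893-10^{-6}}{1+10^{-6}}>1.8289,
\]
so a $1.8289$-approximation distinguishes them. Scaling by $10^7$ gives polynomially bounded integer coordinates.

For $d>3$, regard $\R^3$ as a subspace of $\R^d$. Projecting the centers orthogonally onto this subspace does not increase their distances to the input points, so the optimum is unchanged.
\end{proof}

\section{Conclusion and Future Research}\label{sec:conclusion}

We have shown that, unless $\mathrm{P}=\mathrm{NP}$, the approximation threshold of \kc{} is strictly larger than $(1+\sqrt7)/2$ in every dimension $d\ge3$. Most of the gap to $2$ remains, and we leave the following questions.

\begin{itemize}
\item \textbf{The plane.} Both gadgets are planar, and the third dimension serves only to route the wires. However, we need a polynomial gap for \textsc{Independent Set}, which planar graphs do not provide. Is the Feder--Greene bound tight for $d=2$?
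\item \textbf{The exact threshold.} Our constant is limited by inequality~\eqref{eq:tight}, which keeps two of the three balls around a junction away from unintended points. Can a reduction tolerate more than one exceptional ball per junction?
\item \textbf{Euclidean $k$-supplier.} The inequality in Observation~\ref{obs:barrier} also gives an obstacle at $\sqrt7$ for this problem. The tap relies on a ball that can move toward either of two points but cannot reach both. Is there a substitute when the possible centers are prescribed?
\end{itemize}

\end{document}
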